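\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Serre derivation as a Jacobian]{On the Serre derivation of Drinfeld modular forms of arbitrary rank as a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Gezmi\c{s} that their Serre derivation takes Drinfeld modular forms of arbitrary rank to Drinfeld modular forms. Up to powers of the discriminant, the operator is an ordinary Jacobian determinant, and the theorem follows from two applications of the chain rule. We also give a short proof of their formula for the partial derivatives of the coefficient forms.
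\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an elliptic modular form of weight $k$ and let $\Delta$ be the discriminant. Up to a constant, the Serre derivative of $f$ is
\[
f'-\frac{k}{12}\frac{\Delta'}{\Delta}f=\Delta^{k/12}\,(\Delta^{-k/12}f)'.
\]
Thus one moves $f$ to weight zero, differentiates, and moves back. Gekeler \cite[\S8]{Gek88} constructed the corresponding operator on Drinfeld modular forms of rank two, and Chen and Gezmi\c{s} \cite{CG26} extended it to a multi-linear operator in every rank. The purpose of this paper is to show that the same point of view leads to a short proof of their theorem.

We begin with the notation. Let $q$ be a power of a prime $p$, let $A:=\FF_q[\theta]$ and $K_\infty:=\FF_q(\!(1/\theta)\!)$, and let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$. Fix $r\geq 2$. The \textit{Drinfeld period domain} $\Omega^r$ consists of the columns $\zz=(z_1,\dots,z_r)^{\tr}\in\CC_\infty^r$ with $z_r=1$ whose entries are linearly independent over $K_\infty$. The lattice $Az_1+\dots+Az_r$ determines a Drinfeld module
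\[
\phi^{\zz}_\theta=\theta+g_1(\zz)\tau+\dots+g_r(\zz)\tau^r,
\]
and the \textit{discriminant} $g_r$ has no zero on $\Omega^r$. For $1\leq l\leq r-1$ and $k\in\ZZ$, we put
\[
\partial_l:=\frac{\partial}{\partial z_l},\qquad E_r^{[l]}:=\frac{\partial_l(g_r)}{g_r},\qquad \mathcal{D}_{l,k}(f):=\partial_l(f)+kE_r^{[l]}f.
\]
The \textit{Serre derivation} of \cite{CG26} is
\[
\D_{(k_1,\dots,k_{r-1})}(f_1,\dots,f_{r-1}):=\det\big(\mathcal{D}_{l,k_i}(f_i)\big)_{1\leq i,l\leq r-1}.
\]
We write $M_k^m(\Gamma)$ for the space of Drinfeld modular forms of weight $k$ and type $m$ for $\Gamma$ (see \S2). The following is the main theorem of Chen and Gezmi\c{s} \cite[Thm.~1.1]{CG26}. We prove it in \S3.

\begin{theorem}\label{T:main}
For $1\leq i\leq r-1$, let $\Gamma_i\leqslant\GL_r(A)$ be a congruence subgroup, $k_i\in\ZZ_{\geq0}$, $m_i\in\ZZ/(q-1)\ZZ$ and $f_i\in M_{k_i}^{m_i}(\Gamma_i)$. Put $k:=\sum_i k_i$, $m:=\sum_i m_i$ and $\Gamma:=\bigcap_i\Gamma_i$.
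\begin{itemize}
\item[(i)] The operator $\D_{(k_1,\dots,k_{r-1})}$ is a $\CC_\infty$-multi-linear derivation. That is, it is linear in each argument, and for forms $f$ and $g$ of weights $a$ and $b$ we have, in each argument,
\[
\D_{(\dots,a+b,\dots)}(\dots,fg,\dots)=g\D_{(\dots,a,\dots)}(\dots,f,\dots)+f\D_{(\dots,b,\dots)}(\dots,g,\dots).
\]
\item[(ii)] The function $\D_{(k_1,\dots,k_{r-1})}(f_1,\dots,f_{r-1})$ lies in $M_{k+r}^{m+1}(\Gamma)$. Moreover, it is a cusp form.
\end{itemize}
\end{theorem}

The last assertion is not part of the statement in \cite{CG26}, but it is implicit in the proof given there. That proof, which already incorporates simplifications due to a referee, studies the entries $\mathcal{D}_{l,k_i}(f_i)$ one at a time. Their transformation laws require a series of cofactor identities. For $l\geq2$ they have in general no expansion in the uniformizer $u$ at infinity, so $\partial_l(u)$ and $E_r^{[l]}$ are estimated by means of successive minimum bases and the leading coefficient of Gekeler's $h$-function.

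Our proof needs none of these steps. We write the determinant as a power of $g_r$ times the Jacobian of the forms $g_r^{k_i}f_i$. The weights of these forms are divisible by $p$, so their automorphy factors have derivative zero, just as in weight zero. The chain rule for $\zz\mapsto\gamma\cdot\zz$ then gives the functional equation. The chain rule for the coordinates $(u,z_2,\dots,z_{r-1})$ gives the vanishing at infinity. This second change of variables is triangular, so the derivatives $\partial_l(u)$ with $l\geq2$ never enter.

Jacobians are a familiar source of modular forms in several variables; see Aoki and Ibukiyama \cite{AI05} for Siegel modular forms. Gekeler \cite[\S3]{Gek22} studied the Jacobians of Drinfeld coefficient forms and Eisenstein series. Closest to our starting point is a remark in \cite[\S5.2]{CG26}, attributed there to the referee, which expresses the Serre derivation of the particular tuple $(g_1,\dots,g_{r-1})$ through the derivatives of the quotients $g_i/g_r$.

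The second main result of \cite{CG26} also has a short proof. Let $\exp_{\zz}$ be the exponential function of $\phi^{\zz}$. For $1\leq i\leq r-1$, the \textit{quasi-periodic function} $F_{\tau^i}$ is the unique entire function without linear term such that
\[
F_{\tau^i}(\theta x)-\theta F_{\tau^i}(x)=\exp_{\zz}(x)^{q^i}.
\]
The \textit{period matrix} $P_{\zz}$ is the $r\times r$ matrix whose $n$-th row is
\[
\big(-z_n,\,F_{\tau}(z_n),\,\dots,\,F_{\tau^{r-1}}(z_n)\big),
\]
and $L_{li}(\zz)$ denotes its $(l,i)$-cofactor. Let $h_r$ be Gekeler's $h$-function (see \S4), let $\tilde{\pi}$ be the Carlitz period, and put $\varpi:=\tilde{\pi}^{q+\dots+q^{r-1}}$.

\begin{theorem}\label{T:second}
For $1\leq i,l\leq r-1$, we have
\[
\partial_l(g_i)=E_r^{[l]}g_i+\varpi h_rL_{l(i+1)}\qquad\text{and}\qquad E_r^{[l]}=\varpi h_rL_{l1}.
\]
Furthermore, $\D_{(q-1,\dots,q^{r-1}-1)}(g_1,\dots,g_{r-1})=\varpi h_r$.
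\end{theorem}

These formulas were obtained in \cite[\S5]{CG26} and \cite{CG22} from Eisenstein series with values in the Tate algebra. We obtain them by differentiating the functional equation of $\exp_{\zz}$, an idea in the spirit of Gekeler's work on the Gauss--Manin connection \cite{Gek90}. We do not revisit the short arguments of \cite[\S5.3]{CG26} concerning the algebra that these functions generate.

The paper is organized as follows. In \S2, we recall the definition of Drinfeld modular forms and state the standard facts that we use. In \S3, we prove Theorem \ref{T:main}. In \S4, which is independent of \S3, we prove Theorem \ref{T:second}. No result of \cite{CG26} is used.

\section{Preliminaries and Background}

Our reference for this section is the work of Basson, Breuer and Pink \cite{BBP}. For $\gamma\in\GL_r(A)$, let $j(\gamma,\zz)$ be the last entry of $\gamma\zz$ and put $\gamma\cdot\zz:=j(\gamma,\zz)^{-1}\gamma\zz$. For a rigid analytic function $f$ on $\Omega^r$, we set
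\[
(f|_{k,m}\gamma)(\zz):=\det(\gamma)^m j(\gamma,\zz)^{-k}f(\gamma\cdot\zz).
\]

We write $\zz=(z_1,\ww)$ with $\ww\in\Omega^{r-1}$, where $\Omega^1$ is a point. Given a congruence subgroup $\Gamma$, let $\Gamma_\iota$ consist of the elements of $\Gamma$ that differ from the identity matrix only in the positions $(1,2),\dots,(1,r)$. This group fixes $\ww$ and translates $z_1$ by the elements of a discrete subgroup $\Lambda_{\ww}\subset\CC_\infty$. The \textit{uniformizer at infinity} is
\[
u=u_\Gamma(\zz):=\frac{1}{\tilde{\pi}\,e_{\Lambda_{\ww}}(z_1)},\qquad\text{where}\quad e_{\Lambda}(x):=x\prod_{0\neq\lambda\in\Lambda}\Big(1-\frac{x}{\lambda}\Big).
\]
Since $e_\Lambda$ is additive with linear term $x$, its derivative is $1$. Hence
\begin{equation}\label{E:du}
\partial_1(u)=-\tilde{\pi}u^2.
\end{equation}

By \cite[Thm.~4.16]{BBP}, the map $\zz\mapsto(u,\ww)$ identifies the quotient of a suitable neighborhood of infinity by $\Gamma_\iota$ with a set of the form
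\[
\bigcup_{n\geq1}\{0<|u|\leq\rho_n\}\times\Omega_n^{r-1},
\]
where $\rho_n>0$ and the $\Omega_n^{r-1}$ are the standard affinoids exhausting $\Omega^{r-1}$. By \cite[Prop.~5.4]{BBP}, every $\Gamma_\iota$-invariant rigid analytic function $f$ on $\Omega^r$ has a unique expansion
\[
f=\sum_{n\in\ZZ}a_n(\ww)u^n,
\]
with $a_n$ rigid analytic on $\Omega^{r-1}$, which converges uniformly on the affinoid subsets of such a set. In particular, it can be differentiated term by term in the coordinates $(u,\ww)$. We put $\ord_\Gamma(f):=\inf\{n\mid a_n\neq0\}$.

A \textit{Drinfeld modular form of weight $k$ and type $m$ for $\Gamma$} is a rigid analytic function $f$ on $\Omega^r$ such that
\[
f|_{k,m}\gamma=f\ \text{ for all }\gamma\in\Gamma,\qquad \ord_{\nu^{-1}\Gamma\nu}(f|_{k,m}\nu)\geq0\ \text{ for all }\nu\in\GL_r(A).
\]
It is a \textit{cusp form} if all these orders are positive. We use three further standard facts.
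\begin{itemize}
\item[(a)] If $\Gamma'\leqslant\Gamma$ are congruence subgroups and $\ord_\Gamma(f)\geq0$, then $\ord_{\Gamma'}(f)\geq0$ \cite[Prop.~5.14]{BBP}.
\item[(b)] The nowhere vanishing function $g_r$ is a Drinfeld modular form of weight $q^r-1$ and type $0$ for $\GL_r(A)$ \cite[Prop.~15.12]{BBP}.
\item[(c)] The space $\Omega^{r-1}$ is smooth and connected, so the rigid analytic functions on it form an integral domain.
\end{itemize}

\section{The differential operator $\D_{(k_1,\dots,k_{r-1})}$}

Throughout this section, $k_i$, $m_i$, $k$ and $m$ are as in Theorem \ref{T:main}, and we abbreviate $\D:=\D_{(k_1,\dots,k_{r-1})}$. For rigid analytic functions $F_1,\dots,F_{r-1}$ on $\Omega^r$, let
\[
J(F_1,\dots,F_{r-1}):=\det\big(\partial_l(F_i)\big)_{i,l}
\]
be their Jacobian. By the product rule, $\partial_l(g_r^{k_i}f_i)=g_r^{k_i}\mathcal{D}_{l,k_i}(f_i)$. Therefore
\begin{equation}\label{E:key}
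g_r^{k}\,\D(f_1,\dots,f_{r-1})=J\big(g_r^{k_1}f_1,\dots,g_r^{k_{r-1}}f_{r-1}\big).
\end{equation}

\subsection{The functional equation}
We first recall the Jacobian of a projective transformation.

\begin{lemma}\label{L:jac}
For $\gamma\in\GL_r(A)$, the map $\zz\mapsto\gamma\cdot\zz$ has Jacobian $\det(\gamma)j(\gamma,\zz)^{-r}$.
\end{lemma}

\begin{proof}
Put $j:=j(\gamma,\zz)$ and $\yy:=\gamma\cdot\zz$, and let $\ee_1,\dots,\ee_r$ be the standard basis of $\CC_\infty^r$. Differentiating $\gamma\zz=j\yy$ gives $\gamma\ee_l=j\,\partial_l(\yy)+\partial_l(j)\,\yy$ for $l\leq r-1$. Since $z_r=1$, we obtain
\[
\det(\gamma)=\det(\gamma\ee_1,\dots,\gamma\ee_{r-1},\gamma\zz)=j^r\det\big(\partial_1(\yy),\dots,\partial_{r-1}(\yy),\yy\big).
\]
The matrix on the right has last row $(0,\dots,0,1)$, so its determinant is the Jacobian in question.
\end{proof}

\begin{proposition}\label{P:slash}
For any rigid analytic functions $f_1,\dots,f_{r-1}$ on $\Omega^r$ and any $\gamma\in\GL_r(A)$, we have
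\[
\D(f_1,\dots,f_{r-1})|_{k+r,m+1}\gamma=\D\big(f_1|_{k_1,m_1}\gamma,\dots,f_{r-1}|_{k_{r-1},m_{r-1}}\gamma\big).
\]
\end{proposition}

\begin{proof}
Put $j:=j(\gamma,\zz)$, $F_i:=g_r^{k_i}f_i$ and $G_i:=g_r^{k_i}\cdot(f_i|_{k_i,m_i}\gamma)$. By (b),
\[
F_i(\gamma\cdot\zz)=\det(\gamma)^{-m_i}j^{q^rk_i}G_i(\zz).
\]
The factor in front of $G_i$ is a constant times a $p$-th power, so every $\partial_l$ annihilates it. Taking Jacobians of both sides and using the chain rule and Lemma \ref{L:jac}, we find
\[
\det(\gamma)j^{-r}\,J(F_1,\dots,F_{r-1})(\gamma\cdot\zz)=\det(\gamma)^{-m}j^{q^rk}\,J(G_1,\dots,G_{r-1})(\zz).
\]
Now divide by $g_r(\gamma\cdot\zz)^k=j^{q^rk-k}g_r(\zz)^k$ and apply \eqref{E:key} on both sides.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
It remains to determine the behavior at infinity.

\begin{proposition}\label{P:order}
Let $\Gamma$ be a congruence subgroup, and let $f_1,\dots,f_{r-1}$ be $\Gamma_\iota$-invariant rigid analytic functions with $\ord_\Gamma(f_i)\geq0$. Then $\D(f_1,\dots,f_{r-1})$ is $\Gamma_\iota$-invariant and $\ord_\Gamma\big(\D(f_1,\dots,f_{r-1})\big)\geq1$.
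\end{proposition}

\begin{proof}
The invariance follows from Proposition \ref{P:slash}. By (a) and (b), we have $g_r=b(\ww)u^N+\cdots$ with $N\geq0$ and $b\neq0$. Hence $g_r^{k_i}f_i=\Phi_i(u,\ww)$, where $\Phi_i$ is a power series in $u$ divisible by $u^{k_iN}$.

The change of variables from $(z_1,z_2,\dots,z_{r-1})$ to $(u,z_2,\dots,z_{r-1})$ has a triangular Jacobian matrix, with determinant $-\tilde{\pi}u^2$ by \eqref{E:du}. Thus \eqref{E:key} and the chain rule give, near infinity,
\[
g_r^k\,\D(f_1,\dots,f_{r-1})=-\tilde{\pi}u\,\det\Big(u\frac{\partial\Phi_i}{\partial u},\ \frac{\partial\Phi_i}{\partial z_2},\ \dots,\ \frac{\partial\Phi_i}{\partial z_{r-1}}\Big)_{1\leq i\leq r-1}.
\]
The derivatives on the right are taken in the coordinates $(u,\ww)$, term by term. So every entry of the $i$-th row is a power series divisible by $u^{k_iN}$, and the right hand side is a power series divisible by $u^{kN+1}$.

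Let $\sum_{n\in\ZZ}a_n(\ww)u^n$ be the expansion of $\D(f_1,\dots,f_{r-1})$, and fix $\ww$ with $b(\ww)\neq0$. Then $g_r^k/u^{kN}$ is a convergent power series in the single variable $u$ with non-zero constant term, so it is invertible near $u=0$. Dividing by it, we see that $a_n(\ww)=0$ for all $n\leq0$. Hence $ba_n=0$ on $\Omega^{r-1}$ for $n\leq0$, and (c) gives $a_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Each $\mathcal{D}_{l,a}$ is linear, and $\mathcal{D}_{l,a+b}(fg)=g\mathcal{D}_{l,a}(f)+f\mathcal{D}_{l,b}(g)$. Since a determinant is linear in each row, (i) follows.

For (ii), put $f:=\D(f_1,\dots,f_{r-1})$. This function is rigid analytic because $g_r$ has no zero. By Proposition \ref{P:slash}, $f|_{k+r,m+1}\gamma=f$ for all $\gamma\in\Gamma$. Now let $\nu\in\GL_r(A)$. By (a), each $f_i|_{k_i,m_i}\nu$ has non-negative order with respect to $\nu^{-1}\Gamma\nu$. By Proposition \ref{P:slash}, $f|_{k+r,m+1}\nu$ is the image of these functions under $\D$, so it has positive order by Proposition \ref{P:order}.
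\end{proof}

\section{Partial derivatives of coefficient forms}

We normalize the $h$-function of Gekeler \cite{Gek17} by
\[
h_r(\zz):=\tilde{\pi}^{\frac{1-q^r}{q-1}}(-\theta)^{1/(q-1)}\prod_{\mu}\exp_{\zz}(\mu\zz/\theta)^{-1}.
\]
Here $\mu$ runs over the non-zero row vectors in $\FF_q^r$ whose last non-zero entry is $1$, and the same root of $-\theta$ is used as in $\tilde{\pi}=\theta(-\theta)^{1/(q-1)}\prod_{i\geq1}(1-\theta^{1-q^i})^{-1}$. This is the normalization of \cite{CG26}. The only property of $h_r$ that we need is the \textit{Legendre relation}
\begin{equation}\label{E:legendre}
\det(P_{\zz})=-\frac{1}{\varpi h_r(\zz)}.
\end{equation}
It goes back to Anderson and, in rank two, to Gekeler \cite{Gek89}. In the form \eqref{E:legendre}, it is the residue at $t=\theta$ of the determinant formula in \cite[Prop.~3.4]{CG22}.

For $1\leq l\leq r-1$, consider the column vector
\[
\vv_l:=\big(E_r^{[l]},\,\mathcal{D}_{l,q-1}(g_1),\,\dots,\,\mathcal{D}_{l,q^{r-1}-1}(g_{r-1})\big)^{\tr}.
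\]
Since $q^i-1\equiv-1\pmod p$, we have $\mathcal{D}_{l,q^i-1}(g_i)=\partial_l(g_i)-E_r^{[l]}g_i$. This expression vanishes for $i=r$.

\begin{proposition}\label{P:linear}
For $1\leq l\leq r-1$, we have $P_{\zz}\vv_l=-\ee_l$.
\end{proposition}

\begin{proof}
The function $\exp_{\zz}(x)$ is rigid analytic on $\Omega^r\times\CC_\infty$ \cite[Prop.~4.7(a)]{BBP} and satisfies
\[
\exp_{\zz}(\theta x)-\theta\exp_{\zz}(x)=\sum_{i=1}^{r}g_i(\zz)\exp_{\zz}(x)^{q^i}.
\]
With $\partial_l$ taken at constant $x$, put
\[
H(x):=(\partial_l\exp_{\zz})(x)-E_r^{[l]}\cdot\big(\exp_{\zz}(x)-x\big).
\]
This is an entire function of $x$ without linear term. Since $\partial_l$ annihilates $q$-th powers, the functional equation gives
\[
H(\theta x)-\theta H(x)=\sum_{i=1}^{r-1}\mathcal{D}_{l,q^i-1}(g_i)\exp_{\zz}(x)^{q^i}.
\]
The operator on the left multiplies the coefficient of $x^n$ by $\theta^n-\theta$, so it is injective on series without linear term. Hence
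\[
H=\sum_{i=1}^{r-1}\mathcal{D}_{l,q^i-1}(g_i)F_{\tau^i}.
\]
It follows that the $n$-th entry of $P_{\zz}\vv_l$ is $-z_nE_r^{[l]}+H(z_n)$, which equals $(\partial_l\exp_{\zz})(z_n)$ because $\exp_{\zz}(z_n)=0$. Finally, the derivative of $\exp_{\zz}(x)$ in $x$ is $1$, so differentiating the identity $\exp_{\zz}(z_n)=0$ with respect to $z_l$ gives $(\partial_l\exp_{\zz})(z_n)=-\delta_{ln}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}]
By Proposition \ref{P:linear}, Cramer's rule and \eqref{E:legendre}, the $i$-th entry of $\vv_l$ is $-L_{li}/\det(P_{\zz})=\varpi h_rL_{li}$. This gives the first two formulas.

For the third, let $V:=(\ee_1,\vv_1,\dots,\vv_{r-1})$. Its determinant is $\D_{(q-1,\dots,q^{r-1}-1)}(g_1,\dots,g_{r-1})$. By Proposition \ref{P:linear}, $P_{\zz}V=-(\zz,\ee_1,\dots,\ee_{r-1})$, and this matrix has determinant $(-1)^r(-1)^{r-1}=-1$. Hence $\det(V)=-1/\det(P_{\zz})=\varpi h_r$.
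\end{proof}

\end{document}
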